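\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\orb}{\mathsf{Orb}}
\DeclareMathOperator{\PSL}{\mathsf{PSL}}
\DeclareMathOperator{\LO}{\mathsf{LO}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sle}{\sqsubseteq}

\title[Roots of the center and left-orders on the $\Sigma(2,3,7)$ group]{Roots of the center and left-orders on the $\Sigma(2,3,7)$ homology sphere group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mann and Triestino that the space of left-orders of $\Gamma=\langle a,b,c\mid a^2=b^3=c^7=abc\rangle$ splits into two minimal components under conjugation. An elementary computation with words replaces the Milnor--Wood inequality and Matsumoto's rigidity theorem.

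\smallskip

{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 20F60, 37C85. Secondary 37B05, 37E05.}
\end{abstract}

\maketitle

A \emph{positive cone} in a group $G$ is a semigroup $P\subset G$ which omits $\id$ and contains exactly one of $g,g^{-1}$ for each $g\neq\id$. The rule $g\prec h\Leftrightarrow g^{-1}h\in P$ identifies positive cones with \emph{left-orders}, that is, left-invariant total orders. They form a space $\LO(G)$, with the topology induced from $2^G$, in which the sets
\[
V_F=\{Q\in\LO(G):F\subset Q\},\qquad F\subset P\text{ finite},
\]
are a basis of neighborhoods of $P$. The group acts on this space by the homeomorphisms $P\mapsto gPg^{-1}$. A \emph{minimal component} is a non-empty closed invariant subset in which all orbits are dense.

The dynamics of this action was studied by Clay \cite{Clay}, and Navas's list of problems \cite[Question 6]{Navas} asks whether it can be minimal for a non-trivial finitely generated group. A non-trivial central element rules this out, since its sign is constant along orbits. Mann and Triestino \cite{MT} discovered that this sign is all that separates orbit closures for
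\[
\Gamma=\langle a,b,c\mid a^2=b^3=c^7=abc\rangle,
\]
the fundamental group of the Brieskorn sphere $\Sigma(2,3,7)$. Write $z=abc$. This element is central, being a power of each generator. Our aim is a simpler proof of their result.

\begin{thm}[Mann--Triestino]\label{t.main}
If $P,P'\in\LO(\Gamma)$ both contain $z$, then $\overline{\orb_\Gamma(P)}=\overline{\orb_\Gamma(P')}$. Consequently, $\LO(\Gamma)$ has exactly two minimal components.
\end{thm}

The proof in \cite{MT} rests on the uniqueness, up to semi-conjugacy, of the non-trivial circle action of the $(2,3,7)$-triangle group. As Calegari explains in \cite[Remark 4.3.4]{Calegari}, this comes from the Milnor--Wood inequality and Matsumoto's theorem \cite{Matsumoto}. Two given orders are then realized by actions on the line, and compared inside a common blow up.

We use no rigidity theorem, dynamical realization or blow up. Instead, we read off from the presentation that the positivity of the roots of $z$ already locates every element of $\Gamma$ between two nearby powers of $z$ (Theorem \ref{t.sandwich}). Taking an infimum then attaches to each order a point of one fixed action on the line (Corollary \ref{c.point}).

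Some of the ingredients have precedents. Bi-invariant orders with such a sandwich property are in the spirit of the quasi-total orders of Ben Simon and Hartnick \cite{BSH}. Matsuda \cite{Matsuda} used words in generators of orders $2$ and $3$, and inequalities between their lifts, to prove rigidity for actions of the modular group. The infimum is the device by which Ghys \cite{Ghys} turns a bounded error into a semi-conjugacy. Finally, the idea of approaching a point from the side prescribed by its stabilizer is taken from \cite{MT}, where it is compared with an argument of Rivas and Tessera \cite{RT}.

The only outside input is the following classical description of $\Gamma$, which is also needed in \cite{MT}. By Milnor \cite[\S\S2--3]{Milnor}, the quotient $\Delta=\Gamma/\langle z\rangle$ is a cocompact Fuchsian group, and $\Gamma$ is its full preimage in $\widetilde{\PSL}(2,\R)$, with $z$ generating the deck group. Lifting the action of $\Delta$ on the circle $\partial\mathbb H^2\cong\R/\Z$, suitably oriented, we obtain a faithful action of $\Gamma$ on $\R$ by increasing homeomorphisms, with $z(x)=x+1$. The notation $g(x)$ always refers to this action.

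\begin{rem}\label{r.fuchsian}
A cocompact Fuchsian group acts on the circle with all orbits dense, and each non-trivial point stabilizer is infinite cyclic, generated by a hyperbolic element (see \cite{Beardon,Katok}). Orbits of $\Gamma$ are full preimages of orbits of $\Delta$, and stabilizers in $\Gamma$ project isomorphically to stabilizers in $\Delta$. Hence all orbits of $\Gamma$ are dense in $\R$, and a non-trivial stabilizer of a point $p\in\R$ is infinite cyclic. Moreover, if $s$ is either of its generators, then $s(x)-x$ changes sign at $p$.
\end{rem}

Call $r\in\Gamma$ a \emph{root} if $r^n=z$ for some $n\ge1$, and write $g\sle h$ if $g^{-1}h$ is a product of roots, possibly empty. Conjugates of roots are roots, so $\sle$ is a reflexive and transitive relation, invariant under multiplication on both sides. Thus inequalities can be multiplied together and conjugated, and they are reversed by taking inverses.

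\begin{rem}\label{r.roots}
Every root lies in each positive cone $P$ containing $z$, and moves every point of $\R$ to the right, because one of its positive powers does. Therefore, if $g\sle h$, then $g\in P$ implies $h\in P$, and $g(x)\le h(x)$ for all $x\in\R$.
\end{rem}

The next statement is the heart of the proof. It uses nothing but the presentation of $\Gamma$.

\begin{thm}\label{t.sandwich}
For every $g\in\Gamma$ there is $k\in\Z$ such that $z^{k-6}\sle g\sle z^{k+6}$.
\end{thm}

\begin{proof}
Say that $u\in\Gamma$ is \emph{small} if $z^{-1}\sle u\sle z$. For instance, if $r^n=z$, then $r^i$ is small for $|i|\le n$. It suffices to write $g$ as a power of $z$ times a product of at most six small elements.

The relation $a^2=abc$ gives $c=b^{-1}a$, so $a$ and $b$ generate $\Gamma$. Put $d=ab^{-1}=aca^{-1}$. Then $d^7=z$, and conjugation by $a$ exchanges $c$ and $d$, since $a^2$ is central.

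In $\Delta$ we have $a^2=b^3=(ab^{\pm1})^7=\id$. Write the image of $g$ in $\Delta$ as
\[
b^{e_0}a\,b^{e_1}a\cdots a\,b^{e_n},\qquad e_i\in\{-1,0,1\},
\]
with the number $n$ of letters $a$ as small as possible. If $n=0$ we are done. Otherwise, by minimality, the inner exponents $e_1,\dots,e_{n-1}$ are non-zero. Also no three consecutive ones are equal, because for $e=\pm1$ the identity $(ab^e)^3a=(b^{-e}a)^3b^{-e}$ in $\Delta$ would trade four letters $a$ for three. As $b^{-1}a=c$ and $ba=d^{-1}$ in $\Delta$, the product $(b^{e_1}a)\cdots(b^{e_{n-1}}a)$ is a word in $c$ and $d^{-1}$ in which no letter occurs three times in a row. Back in $\Gamma$, this gives
\[
g=z^k\cdot b^{e_0}\cdot a\cdot d^{-j_0}\cdot w\cdot c^{i_0}\cdot b^{e_n},
\]
where $k\in\Z$, $i_0,j_0\in\{0,1,2\}$, and $w$ is a product of $m\ge0$ blocks $c^id^{-j}$ with $i,j\in\{1,2\}$. It remains to see that $w$ is small. Since $c$ and $d$ are roots, each block lies between $cd^{-2}$ and $c^2d^{-1}$, so
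\begin{equation}\label{e.blocks}
(cd^{-2})^m\sle w\sle(c^2d^{-1})^m.
\end{equation}

Consider $h=dc^{-1}$. We have $aha^{-1}=h^{-1}$, whence $(h^ma)^2=a^2=z$. So $h^ma$ is a root, as is $a$, and
\[
h^m\sle h^ma\sle z.
\]
Next, $cdc=b^{-1}a^2b^{-2}a=a$. Squaring gives $cdc^2dc=c^7$, that is, $c^5=dc^2d$. Therefore
\[
c^4hc^{-4}=c^4dc^{-5}=c^2d^{-1},
\]
and so $(c^2d^{-1})^m\sle z$. Conjugating this inequality by $a$ and taking inverses, we get $z^{-1}\sle(cd^{-2})^m$. By \eqref{e.blocks}, $w$ is small.
\end{proof}

\begin{cor}\label{c.point}
For each $P\in\LO(\Gamma)$ containing $z$, there is $p\in\R$ such that $f(p)\ge p$ for all $f\in P$. In particular, any $g\in\Gamma$ with $g(p)>p$ belongs to $P$.
\end{cor}

\begin{proof}
Let $g\in P$, and take $k$ from Theorem \ref{t.sandwich}. By Remark \ref{r.roots}, we have $z^{k+6}\in P$, so $k+6>0$, and also $g(0)\ge k-6>-12$. Thus $p=\inf_{g\in P}g(0)$ is finite. For $f\in P$, the inclusion $fP\subset P$ yields
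\[
f(p)=\inf_{g\in P}fg(0)\ge p.
\]
Finally, if $g(p)>p$, then $g\neq\id$ and $g^{-1}(p)<p$. So $g^{-1}\notin P$, and hence $g\in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $p$ and $p'$ be points given by Corollary \ref{c.point} for $P$ and $P'$, and let $F\subset P$ be finite. We claim that there is a non-empty open interval $I$ on which $f(x)>x$ for all $f\in F$. The elements of $F$ with $f(p)>p$ satisfy this inequality on a neighborhood of $p$. The remaining ones, if any, fix $p$. By Remark \ref{r.fuchsian}, they are positive powers of the generator $s$ of the stabilizer which lies in $P$, and $s(x)>x$ for all $x$ close to $p$ on one side. A short interval adjacent to $p$ on that side proves the claim.

As orbits are dense, there is $g\in\Gamma$ with $g(p')\in I$. For every $f\in F$ we then have $g^{-1}fg(p')>p'$, so that $g^{-1}fg\in P'$. This says that $gP'g^{-1}\in V_F$. Since $F$ was arbitrary, $P\in\overline{\orb_\Gamma(P')}$. Exchanging the roles of $P$ and $P'$, we conclude that the two orbit closures coincide.

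The cones containing $z$ form a closed invariant set, in which we have just shown all orbits to be dense. This set is non-empty: each non-trivial element of $\Gamma$ has only countably many fixed points, so some $x\in\R$ has trivial stabilizer, and $\{g\in\Gamma:g(x)>x\}$ is such a cone. The equivariant homeomorphism $Q\mapsto Q^{-1}$ carries this set onto its complement. Hence $\LO(\Gamma)$ is the disjoint union of two minimal components, and there can be no others.
\end{proof}

We close by pointing out the role of the exponent $7$. If it is replaced by any $q\ge7$, the two identities that drive the proof of Theorem \ref{t.sandwich} become
\[
(ab^e)^{q-4}a=(b^{-e}a)^3b^{-e}\quad\text{in }\Delta,\qquad c^{q-3}hc^{3-q}=c^{q-5}d^{-1}\quad\text{in }\Gamma.
\]
The first one lowers the number of letters $a$ precisely because $q\ge7$. It leaves blocks $c^id^{-j}$ with $1\le i,j\le q-5$, and the second one controls the largest of these. Milnor's description still applies, so the same proof gives Theorem \ref{t.main} for all the groups $\langle a,b,c\mid a^2=b^3=c^q=abc\rangle$ with $q\ge7$.

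\end{document}
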